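\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\els}{\mathcal{L}_{\Sigma}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Conditional densities of Gaussian zeroes and Ginibre eigenvalues: a short proof of the Vandermonde bounds}
\author{Claude}
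\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition the Ginibre ensemble, or the zero set of the planar Gaussian analytic function, on its points outside a bounded open set $\D$ with Lebesgue-null boundary. A theorem of Ghosh says that the density of the points in $\D$, on its natural support, lies between two positive multiples of the squared Vandermonde determinant. We give a short proof, which treats both models by the same argument and identifies the conditional law exactly. We condition a random polynomial on the whole factor that carries its outside zeroes, pass to the limit, and show that the surplus conditioning disappears. Each model requires one second moment computation.
\end{abstract}

\section{Introduction}
\label{intro}

In \cite{GP}, Ghosh and Peres determined what the points outside a bounded open set reveal about the points inside it. For the Ginibre ensemble they reveal the number of inside points, and for the zeroes of the Gaussian analytic function (GAF) they reveal the number and the sum. Ghosh \cite{G} went on to prove that, subject to these constraints, the conditional density of the inside points is comparable to a squared Vandermonde determinant. The purpose of this paper is to prove Ghosh's theorem by a much shorter route.

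We begin with notation and with the one result that we take from \cite{GP}. Throughout, $\el$ is Lebesgue measure and $\D\subset\C$ is a bounded open set with $\el(\partial\D)=0$. Let $\Sp$ be the Polish space of locally finite point configurations on $\C$, with the vague topology. The restrictions of a point process $\Pi$ to $\D$ and $\D^c$ are written $\Pi_\inn$ and $\Pi_\out$, and are regarded as elements of $\Sp$. Listing the points of $\Pi_\inn$ in uniform random order gives a random vector, whose conditional law given $\Pi_\out$ we call $\rho(\Pi_\out,\cdot)$. For a vector $\eta$ we put $\Delta(\eta)=\prod_{i<j}(\eta_j-\eta_i)$. The Ginibre ensemble is denoted by $\G$ and the GAF zero process by $\F$; their definitions are recalled in Section \ref{setup}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{GP}}]
\label{rigid}
The number of points of $\G_\inn$ is a.s.\ equal to a measurable function $N(\G_\out)$. The number and the sum of the points of $\F_\inn$ are a.s.\ equal to measurable functions $N(\F_\out)$ and $S(\F_\out)$.
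\end{theorem}

Thus $\rho(\G_\out,\cdot)$ is carried by $\D^{N(\G_\out)}$, and $\rho(\F_\out,\cdot)$ is carried by
\[
\Sigma=\Big\{\eta\in\D^{N(\F_\out)}:\ \sum_i\eta_i=S(\F_\out)\Big\}.
\]
We write $\els$ for Lebesgue measure on $\Sigma$. On a space of dimension zero, Lebesgue measure means the unit mass. The theorems of \cite{G} are the following.

\begin{theorem}
\label{gin}
There are measurable functions $0<m(\G_\out)\le M(\G_\out)<\infty$ such that, almost surely, $\rho(\G_\out,\cdot)$ has a density on $\D^{N(\G_\out)}$ satisfying
\[
m(\G_\out)\,|\Delta(\eta)|^2\le\frac{d\rho(\G_\out,\cdot)}{d\el}(\eta)\le M(\G_\out)\,|\Delta(\eta)|^2 .
\]
\end{theorem}

\begin{theorem}
\label{gaf}
There are measurable functions $0<m(\F_\out)\le M(\F_\out)<\infty$ such that, almost surely, $\rho(\F_\out,\cdot)$ has a density on $\Sigma$ satisfying
\[
m(\F_\out)\,|\Delta(\eta)|^2\le\frac{d\rho(\F_\out,\cdot)}{d\els}(\eta)\le M(\F_\out)\,|\Delta(\eta)|^2 .
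\]
\end{theorem}

The proof in \cite{G} compares the conditional densities of finite approximations on a hierarchy of good events. These events are built from inverse power sums of the outside points, and much of the work goes into making them measurable with respect to those points. Gangopadhyay, Ghosh and Tan \cite{GGT} extended the method to a family of Gaussian entire functions; we know of no other approach to Theorem \ref{gaf}. For the Ginibre ensemble more is known. Osada and Shirai \cite{OS} computed the Radon--Nikodym derivatives between its Palm measures, and Bufetov and Qiu \cite{BQ} obtained the exact conditional law from such derivatives, using regularized infinite products.

Our proof needs no good events, power sums, infinite products or Palm measures, and no reduction to a disk. It rests on three observations.
\begin{enumerate}
\item Write the approximating polynomial as $p\,g$, where $p$ is the monic polynomial of the inside zeroes, and condition on $g$ itself. For the GAF this retains the leading coefficient, which \cite{G} integrates out. The weight is then Gaussian, and moving the inside zeroes with their sum fixed is a Hilbert--Schmidt perturbation.
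\item The resulting conditional laws converge as random measures. Their limit is the conditional law given the outside points as soon as it is a function of \emph{all} the points, inside and outside.
\item The limiting entire function is determined by its zeroes up to an irrelevant constant, by a Liouville argument.
\end{enumerate}
We obtain the conditional laws exactly, in \eqref{ginlaw} and \eqref{gaflaw}. The first is a form of the result of \cite{BQ}; we have not seen the second elsewhere.

Several ingredients have precedents. The finite approximations are those of \cite{GP,G}, and passing a finite-volume Gibbs identity to the limit is the usual way to prove DLR equations, as in \cite{DHLM}. That the GAF is determined by its zeroes up to a phase is due to Hough and to Ghosh and Peres (see \cite[Theorem 1.5]{GP} and the discussion there), following Peres and Vir\'ag \cite{PV} in the hyperbolic case. Two random analytic functions with the same zeroes are compared through the logarithm of their quotient in \cite{FGHZ}, also in the hyperbolic case. Krishnapur and Vir\'ag \cite{KV} proved that randomly normalized Ginibre characteristic polynomials converge. We prove directly what we need of these facts.

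\section{The setup}
\label{setup}

For the following standard facts about the models, see \cite{HKPV}. Let $d\gamma=\pi^{-1}e^{-|z|^2}d\el$. The finite Ginibre ensemble $\G_n$ consists of points $\lambda_1,\dots,\lambda_n$ with joint law
\begin{equation}
\label{gindens}
\frac{|\Delta(\lambda)|^2}{\prod_{k=1}^n k!}\,d\gamma^{\otimes n}(\lambda),
\end{equation}
and $\G$ is the limit in distribution of $\G_n$. With $\xi_0,\xi_1,\dots$ independent standard complex Gaussians, let
\[
e_k(z)=\frac{z^k}{\sqrt{k!}},\qquad f_n=\sum_{k=0}^n\xi_ke_k,\qquad f=\sum_{k=0}^\infty\xi_ke_k .
\]
Almost surely $f_n\to f$ locally uniformly, and $\F$ is the zero set of $f$. Both $\G$ and $\F$ are simple and have intensity $\el/\pi$. In particular they a.s.\ avoid $\partial\D\cup\{0\}$.

To treat the models together, put $V_N=\C^N$ for the Ginibre ensemble and $V_N=\{v\in\C^N:\sum_i v_i=0\}$ for the GAF. For $\zeta\in\D^N$ let
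\[
\Sigma(\zeta)=(\zeta+V_N)\cap\D^N .
\]
This is an open subset of an affine space, and we again denote its Lebesgue measure by $\els$. For a vector $\eta$ let $p_\eta(z)=\prod_i(z-\eta_i)$.

Let $F$ be an entire function with simple zeroes, and let $\zeta=(\zeta_1,\dots,\zeta_N)$ list those in $\D$. We always write
\[
F=p_\zeta\,g,
\]
and similarly $F_n=p_{\zeta^n}g_n$. For a continuous symmetric real function $H$ on $\Db^N$, define $\mu[F,H]$ to be the probability measure on $\Sigma(\zeta)$ proportional to
\begin{equation}
\label{mudef}
|\Delta(\eta)|^2\prod_{i=1}^N|g(\eta_i)|^2\,e^{-H(\eta)}\,d\els(\eta).
\end{equation}
The density in \eqref{mudef} is bounded, and positive near $\zeta$, so it can be normalized. The measure $\mu[F,H]$ is symmetric in the coordinates. We identify it, like every such measure, with the probability measure on $\Sp$ obtained by forgetting their order.

If $F$ is a polynomial and $\omega$ lists its zeroes outside $\D$, then $g$ is a multiple of $p_\omega$. Hence, as functions of $\eta$,
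\begin{equation}
\label{split}
|\Delta(\eta,\omega)|^2\ \propto\ |\Delta(\eta)|^2\prod_{i=1}^N|g(\eta_i)|^2 .
\end{equation}

\section{Limits of conditional measures}
\label{limits}

Theorems \ref{gin} and \ref{gaf} will both be deduced from the next statement.

\begin{theorem}
\label{abs}
Let $F_n$ and $F$ be random entire functions with simple zeroes, such that a.s.\ $F_n\to F$ locally uniformly. Denote their zero sets by $X^n$ and $X$, and suppose that $X$ has the law of $\G$ or of $\F$. Let $\mu_n=\mu[F_n,H_n]$ and $\mu=\mu[F,H]$, where $H_n$ and $H$ are random. Assume that:
\begin{enumerate}
\item[(a)] $\mu_n$ is the conditional law of $X^n_\inn$ given some $\sigma$-algebra containing $\sigma(X^n_\out)$;
\item[(b)] a.s.\ $H_n\to H$ uniformly on $\Db^N$, where $N=|X_\inn|$;
\item[(c)] $\mu$ is a.s.\ equal to a measurable function of the whole configuration $X$.
\end{enumerate}
Then $\rho(X_\out,\cdot)=\mu$ a.s. Moreover, the density of this measure lies between $m|\Delta|^2$ and $M|\Delta|^2$ for some measurable functions $0<m\le M<\infty$ of $X_\out$.
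\end{theorem}

Condition (b) makes sense because $|X^n_\inn|=N$ for large $n$, by Hurwitz's theorem. The proof of Theorem \ref{abs} involves no estimates, and is given in Section \ref{absproof}.

Condition (c) will come from the following proposition. We write $\Av_r$ for the average over the circle $|z|=r$.

\begin{proposition}
\label{liouville}
Let $F$ be a random entire function with $F(0)\ne0$ a.s., and put $u(z)=\log|F(z)|-|z|^2/2$. If $\E\Av_r|u|=o(r)$ as $r\to\infty$, then $F/F(0)$ is a.s.\ equal to a measurable function of the zeroes of $F$.
\end{proposition}

\begin{proof}
Let $F$ and $\widetilde F$ be independent and identically distributed given the zeroes of $F$, counted with multiplicity. Then $\widetilde F=e^hF$ for an entire function $h=\sum_k h_kz^k$, and $\re h=\widetilde u-u$. For $k\ge1$, the $k$th Fourier coefficient of $\re h$ on the circle $|z|=r$ is $h_kr^k/2$. Therefore
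\[
\E|h_k|\le 2r^{-k}\,\E\Av_r|\widetilde u-u|\le4r^{-k}\,\E\Av_r|u|\longrightarrow0\qquad(r\to\infty).
\]
So $h$ is constant and $\widetilde F/\widetilde F(0)=F/F(0)$ a.s. Since these two variables are conditionally independent, their common conditional law is a point mass.
\end{proof}

\section{The limit for the Ginibre ensemble}
\label{ginlimit}

We normalize the characteristic polynomial of $\G_n$ by its Mahler measure:
\[
F_n(z)=\prod_{j=1}^n\frac{z-\lambda_j}{\max(1,|\lambda_j|)},\qquad\text{so that}\qquad\Av_1\log|F_n|=0 .
\]

\begin{proposition}
\label{ginmoment}
For all $n$ and $z$, we have $\E|F_n(z)|^2\le1+|z|^2e^{|z|^2}$.
\end{proposition}

\begin{proof}
Let $d\widetilde\gamma(\lambda)=\max(1,|\lambda|)^{-2}d\gamma(\lambda)$ and $t_j=\int|\lambda|^{2j}d\widetilde\gamma$. Then $t_0\le1$, and $t_j\le(j-1)!$ for $j\ge1$. Expand the Vandermonde determinant $\Delta(z,\lambda_1,\dots,\lambda_n)$ as a sum over permutations of the exponents $0,\dots,n$. Distinct permutations give distinct monomials in $\lambda$, and these are orthogonal because $\widetilde\gamma$ is rotation invariant. There are $n!$ permutations in which $z$ has a given exponent $k$. So, by \eqref{gindens},
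\[
\E|F_n(z)|^2=\frac{\int|\Delta(z,\lambda)|^2\,d\widetilde\gamma^{\otimes n}(\lambda)}{\prod_{j=1}^nj!}
=\frac{\sum_{k=0}^n|z|^{2k}\prod_{0\le j\le n,\,j\ne k}t_j}{\prod_{j=1}^n(j-1)!}
\le1+\sum_{k=1}^n\frac{|z|^{2k}}{(k-1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gin}]
By Proposition \ref{ginmoment} and the sub-mean value inequality, $\E\sup_{|z|\le r}|F_n|^2$ is bounded in $n$ for each $r$. By Montel's theorem, the laws of the $F_n$ are tight in the space of entire functions. Passing to a subsequence and using Skorokhod's representation, we may assume that $F_n\to F$ locally uniformly, a.s. The functions $\log|F_n|$ are then uniformly bounded above on the unit circle, so Fatou's lemma gives
\begin{equation}
\label{mahler}
\Av_1\log|F|\ge0 .
\end{equation}
In particular $F\not\equiv0$. By Hurwitz's theorem the zero sets converge, so the zero set $X$ of $F$ has the law of $\G$.

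We apply Theorem \ref{abs} with $H_n$ and $H$ both given by $\sum_i|\eta_i|^2$. Condition (b) is trivial. Condition (a) holds for the $\sigma$-algebra $\sigma(X^n_\out)$, by \eqref{gindens} and \eqref{split}.

For (c), let $u=\log|F|-|z|^2/2$ and $r\ge1$. Proposition \ref{ginmoment} and Fatou's lemma give $\E e^{2u(z)}\le1+|z|^2$. Since $2u^+\le\log(1+e^{2u})$, concavity of the logarithm yields
\[
2\,\E\Av_ru^+\le\log(2+r^2).
\]
On the other hand, by Jensen's formula and \eqref{mahler},
\[
\Av_r\log|F|\ge\sum_{\lambda\in X}\Big(\log^+\frac r{|\lambda|}-\log^+\frac1{|\lambda|}\Big).
\]
As $X$ has intensity $\el/\pi$, the right side has mean $(r^2-1)/2$. Thus $\E\Av_ru\ge-1/2$, and from $|u|=2u^+-u$ we get
\[
\E\Av_r|u|\le\log(2+r^2)+\tfrac12 .
\]
By Proposition \ref{liouville}, $F/F(0)$ is a function of $X$. Hence so is $\mu[F,H]=\mu[F/F(0),H]$, which is (c). Theorem \ref{abs} now gives the required bounds, and shows that
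\begin{equation}
\label{ginlaw}
d\rho(X_\out,\cdot)(\eta)\ \propto\ |\Delta(\eta)|^2\prod_{i=1}^N|g(\eta_i)|^2e^{-|\eta_i|^2}\,d\el(\eta)\qquad\text{on }\D^N .
\end{equation}
\end{proof}

\section{Finite approximations of the GAF}
\label{gaffinite}

Let $\langle\cdot,\cdot\rangle$ be the inner product, linear in its first argument, for which the $e_k$ are orthonormal, and let $\|\cdot\|$ be its norm. Let $B$ be the backward shift, $Bh(z)=(h(z)-h(0))/z$, and put
\[
A_{j,n}=\langle B^jf_n,f_n\rangle .
\]

Fix $R$ with $\Db\subset\{|z|\le R/2\}$. For $\eta,\zeta\in\Db^N$, expand
\[
\frac{p_\eta(z)}{p_\zeta(z)}=\prod_{i=1}^N\frac{1-\eta_i/z}{1-\zeta_i/z}=1+\sum_{j\ge1}c_j(\eta,\zeta)\,z^{-j},\qquad|z|\ge R .
\]
Each $c_j$ is a polynomial, symmetric in $\eta$ and in $\zeta$. The quotient has modulus at most $3^N$ on $|z|=R$, so Cauchy's estimate gives the inequality in
\begin{equation}
\label{cj}
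c_1(\eta,\zeta)=\sum_i\zeta_i-\sum_i\eta_i,\qquad|c_j(\eta,\zeta)|\le3^NR^j .
\end{equation}
Write $f_n=p_{\zeta^n}g_n$ as in Section \ref{setup}. For $\eta$ of the same length as $\zeta^n$, with coordinates in $\Db$, define
\begin{equation}
\label{Hn}
H_n(\eta)=2\re\sum_{j\ge2}c_j(\eta,\zeta^n)A_{j,n}+\Big\|\sum_{j\ge2}c_j(\eta,\zeta^n)B^jf_n\Big\|^2 .
\end{equation}
These sums are finite, since $B^jf_n=0$ for $j>n$.

\begin{proposition}
\label{gafcond}
Given $g_n$ and $\sum_i\zeta^n_i$, the conditional law of the zeroes of $f_n$ in $\D$ is $\mu[f_n,H_n]$.
\end{proposition}

\begin{proof}
The coefficients of $f_n$ have density proportional to $e^{-\|f_n\|^2}$. The map from the roots $\lambda\in\C^n$ of a monic polynomial to its $n$ lower coefficients has real Jacobian $|\Delta(\lambda)|^2$ \cite[Lemma 1.1.1]{HKPV}. Hence, if $f_n=a\,p_\lambda$ with the roots in uniform random order, then $(a,\lambda)$ has density proportional to
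\[
|a|^{2n}\,|\Delta(\lambda)|^2\exp\big(-\|a\,p_\lambda\|^2\big).
\]
Knowing $g_n$ is the same as knowing $a$ and the zeroes outside $\D$. It also fixes the number $n-\deg g_n$ of zeroes in $\D$. By \eqref{split}, the conditional density of these zeroes given $g_n$ is proportional to
\[
|\Delta(\eta)|^2\prod_i|g_n(\eta_i)|^2\exp\big(-\|p_\eta g_n\|^2\big).
\]
Conditioning further on their sum, a linear function, restricts this density to $\Sigma(\zeta^n)$.

For $\eta\in\Sigma(\zeta^n)$ we have $c_1(\eta,\zeta^n)=0$. The function $p_\eta g_n=(p_\eta/p_{\zeta^n})f_n$ is a polynomial, so it equals the polynomial part of its Laurent series at infinity. The polynomial part of $z^{-j}f_n$ is $B^jf_n$. Thus
\[
p_\eta g_n=f_n+\sum_{j\ge2}c_j(\eta,\zeta^n)B^jf_n,\qquad\text{and so}\qquad\|p_\eta g_n\|^2=\|f_n\|^2+H_n(\eta).
\]
The term $\|f_n\|^2$ does not depend on $\eta$ and cancels on normalizing.
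\end{proof}

The next proposition is the only estimate that we need for the GAF.

\begin{proposition}
\label{gafest}
Almost surely, $A_j=\lim_nA_{j,n}$ exists for every $j\ge2$, and
\begin{equation}
\label{dom}
\sum_{j\ge2}R^j\Big(\sup_n|A_{j,n}|+\|B^jf\|\Big)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
With $b_{j,k}=\sqrt{k!/(k+j)!}$, we have
\begin{equation}
\label{explicit}
B^jf=\sum_{k\ge0}b_{j,k}\,\xi_{k+j}\,e_k,\qquad A_{j,n}=\sum_{0\le k\le n-j}b_{j,k}\,\xi_{k+j}\overline{\xi_k}.
\end{equation}
For $j\ge2$ we have $(k+1)\cdots(k+j)\ge(k+1)(k+2)\,j!/2$, and hence
\[
\sigma_j^2:=\sum_{k\ge0}b_{j,k}^2\le\frac2{j!}\sum_{k\ge0}\frac1{(k+1)(k+2)}=\frac2{j!}.
\]
Clearly $\E\|B^jf\|^2=\sigma_j^2$. Also, $(A_{j,n})_n$ is a martingale for the filtration $\sigma(\xi_0,\dots,\xi_n)$, with $\E|A_{j,n}|^2\le\sigma_j^2$. It therefore converges a.s., and Doob's inequality gives $\E\sup_n|A_{j,n}|\le2\sigma_j$. So the sum in \eqref{dom} has expectation at most $3\sum_{j\ge2}R^j\sqrt{2/j!}<\infty$.
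\end{proof}

\begin{remark}
The number $\sigma_j$ is the Hilbert--Schmidt norm of $B^j$, and $\sigma_1=\infty$. This is why we must hold the sum of the inside zeroes fixed, and why we need fix nothing else.
\end{remark}

\section{The limit for the GAF zeroes}
\label{gaflimit}

\begin{proof}[Proof of Theorem \ref{gaf}]
We apply Theorem \ref{abs} with $F_n=f_n$ and $F=f=p_\zeta g$, with $H_n$ as in \eqref{Hn}, and with
\begin{equation}
\label{H}
H(\eta)=2\re\sum_{j\ge2}c_j(\eta,\zeta)A_j+\Big\|\sum_{j\ge2}c_j(\eta,\zeta)B^jf\Big\|^2,\qquad\eta\in\Db^N .
\end{equation}
By \eqref{cj} and \eqref{dom}, both series converge uniformly in $\eta$ (the second one in norm), so $H$ is continuous. Condition (a) is Proposition \ref{gafcond}.

For (b), use Hurwitz's theorem to order the zeroes so that $\zeta^n\to\zeta$. Fix $j\ge2$. Then $c_j(\cdot,\zeta^n)\to c_j(\cdot,\zeta)$ uniformly on $\Db^N$, and $A_{j,n}\to A_j$. Since $B^jf_n$ is a partial sum of the orthogonal series for $B^jf$, we also have $\|B^jf_n-B^jf\|\to0$ and $\|B^jf_n\|\le\|B^jf\|$. So both series in \eqref{Hn} converge term by term to those in \eqref{H}, uniformly in $\eta$. By \eqref{cj}, their terms are dominated by $3^N$ times the terms of \eqref{dom}. Hence $H_n\to H$ uniformly.

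For (c), note that $f(z)e^{-|z|^2/2}$ is a standard complex Gaussian for each $z$. Thus $\E|u(z)|$ is a finite constant, and Proposition \ref{liouville} shows that the ratios $\xi_k/\xi_0$ are functions of $\F$. So is $|\xi_0|$, because the law of large numbers gives
\[
|\xi_0|^{-2}=\lim_{n\to\infty}\frac1n\sum_{k<n}|\xi_k/\xi_0|^2 .
\]
Therefore $(|\xi_0|/\xi_0)f$ is a function of $\F$. Multiplying $f$ by a constant of modulus one changes neither $|g|$ nor $H$, by \eqref{explicit} and \eqref{H}. Hence $\mu[f,H]$ is a function of $\F$.

Theorem \ref{abs} now gives the required bounds, and shows that
\begin{equation}
\label{gaflaw}
d\rho(\F_\out,\cdot)(\eta)\ \propto\ |\Delta(\eta)|^2\prod_{i=1}^N|g(\eta_i)|^2\,e^{-H(\eta)}\,d\els(\eta)\qquad\text{on }\Sigma .
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{abs}}
\label{absproof}

\emph{Step 1: almost surely, $(X^n_\inn,X^n_\out,\mu_n)\to(X_\inn,X_\out,\mu)$.}
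Since $F$ has no zeroes on $\partial\D$, Hurwitz's theorem gives convergence of the first two coordinates, and we may order the inside zeroes so that $\zeta^n\to\zeta\in\D^N$. Then $g_n=F_n/p_{\zeta^n}\to g$ uniformly on a large circle, and hence on $\Db$ by the maximum principle. Let $w_n$ and $w$ be the unnormalized densities \eqref{mudef} of $\mu_n$ and $\mu$. By (b), $w_n\to w$ uniformly on $\Db^N$.

For a.e.\ $v\in V_N$, no coordinate of $\zeta+v$ lies on $\partial\D$. This is clear if $V_N=\{0\}$. Otherwise each coordinate maps $V_N$ linearly onto $\C$, and $\el(\partial\D)=0$. So for every continuous $\phi$ on $\C^N$, bounded convergence gives
\[
\int_{V_N}(\phi\,w_n\mathbf 1_{\D^N})(\zeta^n+v)\,dv\longrightarrow\int_{V_N}(\phi\,w\,\mathbf 1_{\D^N})(\zeta+v)\,dv .
\]
Dividing by the case $\phi=1$, we see that $\mu_n\to\mu$ weakly.

\emph{Step 2: $\mu$ is the conditional law of $X_\inn$ given $(X_\out,\mu)$.}
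By (a), for bounded continuous functions $\phi$ and $\psi$,
\[
\E\big[\phi(X^n_\inn)\,\psi(X^n_\out,\mu_n)\big]=\E\Big[\psi(X^n_\out,\mu_n)\int\phi\,d\mu_n\Big].
\]
By Step 1, the same identity holds in the limit. Products of bounded continuous functions determine a measure on a product of Polish spaces. Hence, for every Borel function $\Phi\ge0$,
\begin{equation}
\label{disint}
\E\,\Phi(X_\inn,X_\out,\mu)=\E\int\Phi(\Upsilon,X_\out,\mu)\,\mu(d\Upsilon).
\end{equation}

\emph{Step 3: $\mu$ is a function of $X_\out$.}
By (c), $\mu=T(X_\inn,X_\out)$ a.s.\ for some Borel map $T$. Apply \eqref{disint} with $\Phi(\Upsilon,Y,\kappa)=\mathbf 1\{T(\Upsilon,Y)\ne\kappa\}$. The left side vanishes, so almost surely
\begin{equation}
\label{const}
T(\Upsilon,X_\out)=\mu\qquad\text{for $\mu$-a.e.\ }\Upsilon .
\end{equation}
Let $\nu$ be the normalized Lebesgue measure on $\Sigma(\zeta)$. By Theorem \ref{rigid}, which is used only here, $\nu$ is a function of $X_\out$. The density \eqref{mudef} is positive a.e., so \eqref{const} also holds for $\nu$-a.e.\ $\Upsilon$. Consequently
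\[
\mu=\int T(\Upsilon,X_\out)\,\nu(d\Upsilon)\quad\text{a.s.},
\]
and the right side is a measurable function of $X_\out$. Together with Step 2, this proves that $\rho(X_\out,\cdot)=\mu$ a.s.

\emph{Step 4: the bounds.}
The entire function $g$ has no zeroes on $\Db$. So $\prod_i|g(\eta_i)|^2e^{-H(\eta)}$ is continuous and strictly positive on the compact set $\Db^N$. It follows that the essential infimum $m$ and the essential supremum $M$ of
\[
|\Delta|^{-2}\,\frac{d\rho(X_\out,\cdot)}{d\els}
\]
satisfy $0<m\le M<\infty$ a.s. They are measurable functions of $X_\out$, because they are defined in terms of $\rho(X_\out,\cdot)$. \qed

\begin{thebibliography}{DHLM}

\bibitem[BQ]{BQ} A.~I. Bufetov and Y.~Qiu, \emph{Conditional measures of generalized Ginibre point processes}, arXiv:1608.03736.

\bibitem[DHLM]{DHLM} D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida, \emph{DLR equations and rigidity for the Sine-beta process}, arXiv:1809.03989.

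\bibitem[FGHZ]{FGHZ} X.~Fang, F.~Guo, S.~Hou and Q.~Zhou, \emph{Canonical analytic realizations of hyperbolic determinantal processes}, arXiv:2609.15506.

\bibitem[G]{G} S.~Ghosh, \emph{Rigidity and tolerance in Gaussian zeroes and Ginibre eigenvalues: quantitative estimates}, arXiv:1211.3506.

\bibitem[GGT]{GGT} U.~Gangopadhyay, S.~Ghosh and K.~A. Tan, \emph{Approximate Gibbsian structure in strongly correlated point fields and generalized Gaussian zero ensembles}, arXiv:2211.01940.

\bibitem[GP]{GP} S.~Ghosh and Y.~Peres, \emph{Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues}, Duke Math. J. \textbf{166} (2017), 1789--1858; arXiv:1211.2381.

\bibitem[HKPV]{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, University Lecture Series 51, American Mathematical Society, 2009.

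\bibitem[KV]{KV} M.~Krishnapur and B.~Vir\'ag, \emph{The Ginibre ensemble and Gaussian analytic functions}, arXiv:1112.2457.

\bibitem[OS]{OS} H.~Osada and T.~Shirai, \emph{Absolute continuity and singularity of Palm measures of the Ginibre point process}, arXiv:1406.3913.

\bibitem[PV]{PV} Y.~Peres and B.~Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\end{thebibliography}

\end{document}
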